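\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\dof}{dof}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diver}{div}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\rmL}{\mathrm{L}}
\newcommand{\rmH}{\mathrm{H}}
\newcommand{\rmC}{\mathrm{C}}
\newcommand{\PW}{\mathrm{PW}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\poly}{\mathcal{P}}
\newcommand{\alt}{\Lambda}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\title{On the failure of low order spectral equivalence\\ for high order finite elements on simplices}
\author{Claude}
\date{Autonomous unpublished manuscript}

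\begin{document}
\maketitle

\begin{abstract}
On intervals and cubes, high order finite elements are spectrally equivalent to lowest order ones on the Gauss-Lobatto grid, uniformly in the degree. We prove that on a simplex of dimension at least two this fails for every choice of nodes and every triangulation of them, for stiffness as well as mass matrices. More generally, low order degrees of freedom for polynomial differential forms can be uniformly stable only if their number exceeds the dimension of the space by a fixed fraction.
\end{abstract}

\section{Introduction}

Preconditioning a spectral method by a low order method on the same nodes was proposed by Orszag \cite{Ors80}, and in finite element form by Deville and Mund \cite{DevMun85}. On an interval, a polynomial and its piecewise linear interpolant at the Gauss-Lobatto points have equivalent $\rmL^2$ norms and equivalent $\rmH^1$ seminorms, with constants independent of the degree \cite{Can94}\cite{ParRot95}. This property is known as the \emph{FEM-SEM equivalence}. It passes to cubes by tensor products, and extends there to the whole de Rham complex when the degrees of freedom are integrals over the cells of the grid \cite{PazKolDoh23}. It is the foundation of \emph{low order refined} preconditioning.

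For triangles and tetrahedra, nodes with the same property have long been sought. With standard nodes the condition numbers are observed to grow with the degree \cite{WarPavHes00}. Chalmers and Warburton \cite{ChaWar18} optimized the low order mesh numerically, and obtained their best results with more vertices than the element has degrees of freedom. Recently Pazner \cite{Paz26} has treated triangles by replacing the polynomial spaces with spaces derived from tensor products through the Duffy map. To our knowledge it has remained open whether the polynomial spaces themselves admit a uniform equivalence, for some better choice of nodes and mesh.

We show that they do not. Let $T$ be a simplex of dimension $n\geq 2$. For each $r$ take any triangulation of $T$ with $\dim\poly_r(T)$ vertices, and let $I_r$ be the piecewise linear interpolator. Then the best constants in
\begin{equation}\label{eq:femsem}
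c_r\|\nabla u\|^2\leq\|\nabla I_ru\|^2\leq C_r\|\nabla u\|^2,\qquad u\in\poly_r(T),
\end{equation}
satisfy $C_r/c_r\to\infty$. No assumption is made on the position of the vertices or the shape of the elements. The same holds for mass matrices, with Dirichlet conditions, and if $o(r^n)$ vertices are added (Corollary \ref{cor:femsem}).

Our setting for differential forms follows Christiansen and Rapetti \cite{ChrRap16}, who build on \cite{RapBos09}. They describe high order differential forms by low order degrees of freedom, namely integrals over small simplices. These overdetermine the forms. We regard every low order discretization as a possibly redundant family of this kind, and count its linear relations. Our main result, Theorem \ref{theo:main}, is that uniform stability forces their number to be a fixed fraction of the dimension. It holds for forms of every degree. For the $\rmL^2$ norm, any positive fraction is enough (Proposition \ref{prop:sharp}).

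If there are few relations, then near most points of $T$ they become invisible as $r\to\infty$. Magnifying such a point by a factor $r$ turns polynomials into functions with spectrum in an ellipsoid. The degrees of freedom hardly notice a small shift of all frequencies, whereas the ellipsoid does, and its curvature leads to a contradiction (Proposition \ref{prop:obstruction}).

Several ingredients come from sampling theory. The passage from polynomials to band limited functions is used for instance by Marzo \cite{Mar07}, who excluded simultaneous sampling and interpolation in $\rmL^p$, $p\neq2$, on spheres. Necessary density conditions for polynomials on convex bodies are given in \cite{BerOrt18}\cite{AntMarOrt21}. Measuring redundancy by an averaged trace is familiar from frame theory \cite{BCHL06}. For point values and the $\rmL^2$ norm, Proposition \ref{prop:obstruction} amounts to the absence of a Riesz basis of exponentials on a ball, a question listed as open in \cite{KozNitOle23}. We have a recollection, which we could not verify, that this special case was recently announced by J.~Ortega-Cerd\`a, with a proof that moves a frequency across the sphere. We claim no priority for that case or for that idea, and we prove in full the statement we use.

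The definitions and the result on band limited functions are in \S\ref{sec:framework}. In \S\ref{sec:poly} we pass to the limit of high polynomial degree and prove the main theorem. Its consequences for finite elements, and its sharpness, are the subject of \S\ref{sec:various}.

\section{Abstract framework\label{sec:framework}}

\subsection{Glossary}

Throughout, $n\geq2$ and $0\leq k\leq n$. A $k$-form is identified with its vector of Cartesian coefficients, to which gradients, norms and the unitary Fourier transform are applied. Scalars are complex; inequalities between real quadratic forms extend to their complexifications. We use the following terms and symbols.

\begin{itemize}
\item $\|\cdot\|$, $\|\cdot\|_s$: the $\rmL^2$ and $\rmH^s$ norms. They are taken on $\bbR^n$ unless a domain is indicated, as in $\|\cdot\|_T$ and $\|\cdot\|_{s,T}$.
\item $e_\xi$: the function $y\mapsto\exp(i\xi\cdot y)$.
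\item $\PW(E)$: the forms in $\rmL^2(\bbR^n)$ with Fourier transform supported in $E$.
\item $\poly_r\alt^k$, $\poly^-_r\alt^k$: the full and trimmed polynomial forms, as in \cite{ChrRap16}.
\item \emph{stencil, low order quadratic form, $\dof Q$:} Definition \ref{def:low}.
\item \emph{stable:} Definition \ref{def:stable}.
\end{itemize}

\subsection{Low order quadratic forms}

\begin{definition}\label{def:low}
Let $T$ be an $n$-simplex, $N\geq1$ an integer and $h>0$. A \emph{low order quadratic form} of type $(N,h)$, on continuous $k$-forms on $T$, is a finite sum:
\begin{equation}
Q(u)=\sum_\mu|\mu(u)|^2,
\end{equation}
subject to the following requirements:
\begin{itemize}
\item Each $\mu$ is a linear combination of integrals over $k$-simplices whose vertices belong to one set of at most $N$ points of $T$, called the \emph{stencil} of $\mu$. For $k=0$ the integrals are point values.
\item If $k\geq1$, each stencil has diameter at most $h$. For $k=0$ there is no such restriction.
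\end{itemize}
For $k=0$, $\dof Q$ is the total number of points used. For $k\geq1$, it is the dimension of the span of the functionals $\mu$.
\end{definition}

Thus $\dof Q$ never exceeds the number of degrees of freedom in which $Q$ is expressed. A positive semidefinite element matrix is a sum of squares. Hence mass and stiffness matrices of piecewise linear elements, lumped or not, define low order quadratic forms with $k=0$ and $N=n+1$, on any mesh.

We shall need two elementary lemmas. In the first one, the codimension will be the number of linear relations among the degrees of freedom of a polynomial.

\begin{lemma}\label{lem:count}
Let $V$ be a subspace of codimension $c$ in a finite dimensional Hilbert space. Let $(w_z)$ be a finite family in that space, with $\|\sum_za_zw_z\|^2\leq B\sum_z|a_z|^2$ for all scalars $a_z$. Then:
\begin{equation}
\sum_z\dist(w_z,V)^2\leq Bc.
\end{equation}
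\end{lemma}
\begin{proof}
The map $(a_z)\mapsto\sum_za_zw_z$ has the same norm as its adjoint. So $\sum_z|\langle w_z,v\rangle|^2\leq B$ for any unit vector $v$. Sum this over an orthonormal basis of $V^\perp$.
\end{proof}

The second is a form of the interpolation theorems of Kergin \cite{Ker80} and Hakopian \cite{Hak82}. The constant does not depend on the distances between the points, which is why we will need no shape regularity.

\begin{lemma}\label{lem:kergin}
Put $s=N+n$. Consider at most $N$ points in the ball $B(0,R)$, and a $k$-form $w\in\rmH^s$. There is a polynomial $k$-form $p$, of degree less than the number of points, which has the same integral as $w$ over every $k$-simplex with vertices among these points. Its coefficients are bounded by $C\|w\|_s$, where $C$ depends only on $n$, $N$ and $R$.
\end{lemma}
\begin{proof}
It suffices to match the mean values of a scalar function over the simplices. Call the points $y_l$ and consider first the function $e_\xi$. Put $g(t)=i^{-k}\exp(it)$, and let $\pi$ be its Hermite interpolant at the numbers $\xi\cdot y_l$, counted with multiplicity. Define $p_\xi(y)=\pi^{(k)}(\xi\cdot y)$.

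By the Hermite-Genocchi formula, the mean of $G^{(k)}(\xi\cdot y)$ over a $k$-simplex is $k!$ times the divided difference of $G$ at the values of $\xi\cdot y$ on the vertices. These divided differences agree for $G=g$ and $G=\pi$. So $p_\xi$ and $e_\xi$ have the same means.

The divided differences of $g$ are bounded by $1$. By Newton's formula the coefficients of $p_\xi$ are therefore continuous in $\xi$ and bounded by $C(1+|\xi|)^{N-1}$. Since $s>N-1+n/2$ we may take $p=(2\pi)^{-n/2}\int\hat w(\xi)p_\xi\,\rmd\xi$.
\end{proof}

\subsection{An obstruction for band limited functions}

In the next statement, $q$ stands for the size of the degrees of freedom of a form. Condition (b) says that they determine band limited forms. Condition (c) says that they can be interpolated by such forms, and that the error remains nearly invisible after a small shift of frequency.

\begin{proposition}\label{prop:obstruction}
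Let $E\subset\bbR^n$ be a closed ellipsoid centered at $0$, and let $s\geq1$. There is no seminorm $q$ on $\rmH^s$ for which the following hold with some constant $C$:
\begin{itemize}
\item[(a)] $q(w)\leq C\|w\|_s$ for all $w\in\rmH^s$.
\item[(b)] $\|\nabla f\|\leq Cq(f)$ for all $f\in\PW(E)$.
\item[(c)] For each $w$ in a dense subset of $\rmH^s$ there is $f\in\PW(E)$ with $\|f\|\leq C\|w\|_s$ and:
\begin{equation}\label{eq:shift}
q(e_\eta(w-f))\leq C|\eta|\,\|w\|_s\qquad\text{for }|\eta|\leq1.
\end{equation}
\end{itemize}
\end{proposition}

\begin{proof}
Suppose that $q$ exists. We use (\ref{eq:shift}) only for small $\eta$, so after a linear change of variables we may assume that $E$ is the unit ball. Bounded sequences in $\PW(E)$ have subsequences converging weakly in $\rmH^s$, and $q$ is weakly lower semicontinuous by (a). Hence (c) holds for all $w\in\rmH^s$.

(i) \emph{Wave packets outside the ball.} For each integer $L\geq1$ choose $v_L$ with $\|v_L\|=1$ and with $\hat v_L$ supported in $|\zeta|\leq1/L$. Let $\Xi$ be a countable dense subset of $\{1<|\xi|<2\}$. For $\xi\in\Xi$, apply (c) to $w=e_\xi v_L$, and write the resulting $f$ as $e_\xi F_{\xi,L}$. Then $\hat F_{\xi,L}$ is supported in $|\zeta+\xi|\leq1$. Moreover, uniformly in $\xi$ and $L$, and for $\xi'$ close to $\xi$:
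\begin{equation}\label{eq:packet}
\|F_{\xi,L}\|\leq C,\qquad q(e_{\xi'}(v_L-F_{\xi,L}))\leq C|\xi'-\xi|.
\end{equation}
Restrict $L$ to a subsequence along which, for every $\xi\in\Xi$, the measures $|\hat F_{\xi,L}|^2\rmd\zeta$ converge weakly. The limit $\nu_\xi$ is a finite measure whose support does not contain $0$.

(ii) \emph{A good point on the sphere.} For $\zeta\neq0$, the unit vectors $\omega$ with $|\zeta+\omega|=1$ lie in a hyperplane. Since $n\geq2$ they form a null set of the unit sphere. By Fubini's theorem we may therefore fix a unit vector $\omega$ such that:
\begin{equation}
\nu_\xi\{\zeta\ :\ |\zeta+\omega|=1\}=0\qquad\text{for all }\xi\in\Xi.
\end{equation}
Put $S(\delta)=\{\zeta\ :\ 1-\delta\leq|\zeta+\omega|\leq1+\delta\}$. For each $\xi\in\Xi$, $\nu_\xi(S(\delta))$ tends to $0$ with $\delta$.

(iii) \emph{Averaging over scales.} Let $J\geq4$ be a large integer and put $\delta_1=1/J$. For $j=1,\ldots,J$ in turn, choose first $\xi_j\in\Xi$ and then $\delta_{j+1}\in(0,\delta_j)$ so that:
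\begin{equation}
|\xi_j-\omega|<\delta_j,\qquad\nu_{\xi_j}(S(\delta_{j+1}))<1/J.
\end{equation}
The sets $S(\delta)$ are closed. So we can fix $L$ such that, for all $j$ and with $F_j=F_{\xi_j,L}$:
\begin{equation}\label{eq:largeL}
\int_{S(\delta_{j+1})}|\hat F_j|^2<1/J,\qquad 1/L<|\xi_j|-1,\qquad 1/L<\delta_{J+1}.
\end{equation}
Now move to the frequency $\xi'=(1-\delta_{J+1})\omega$, which is inside the ball, and define:
\begin{equation}
g=e_{\xi'}\Big(v_L-\frac1J\sum_{j=1}^JF_j\Big).
\end{equation}
By (\ref{eq:packet}) we have $q(g)\leq C/J$. Here and below $C$ is independent of $J$.

(iv) \emph{The form $g$ is almost band limited.} Write $g=g_0+g_1$, where $g_0$ is the orthogonal projection of $g$ on $\PW(E)$. Then $g_1$ comes from the frequencies $\zeta$ of $v_L$ and $F_j$ for which $|\zeta+\xi'|>1$. By (\ref{eq:largeL}), $v_L$ has no such frequencies. Those of $F_j$ satisfy:
\[
1-\delta_{J+1}<|\zeta+\omega|<1+\delta_j.
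\]
They lie either in $S(\delta_{j+1})$ or in the shell $1+\delta_{j+1}<|\zeta+\omega|<1+\delta_j$. These $J$ shells are disjoint. We use the triangle inequality for the first contributions and orthogonality for the second, and get:
\begin{equation}
\|g_1\|\leq\frac1J\sum_jJ^{-1/2}+\frac1J\Big(\sum_j\|F_j\|^2\Big)^{1/2}\leq CJ^{-1/2}.
\end{equation}
The spectrum of $g$ lies in the ball of radius $2$, so (a) gives $q(g_1)\leq CJ^{-1/2}$. By (b):
\begin{equation}\label{eq:small}
\|\nabla g_0\|\leq C(q(g)+q(g_1))\leq CJ^{-1/2}.
\end{equation}

(v) \emph{Conclusion.} For $|\zeta|\leq1/L$, (\ref{eq:largeL}) shows that all $\hat F_j(\zeta)$ vanish and that $1/2\leq|\zeta+\xi'|\leq1$. There we have $\hat g_0(\zeta+\xi')=\hat v_L(\zeta)$. It follows that $\|\nabla g_0\|\geq1/2$, which contradicts (\ref{eq:small}) for large $J$.
\end{proof}

\begin{remark}
Step (ii) fails for an interval or a box, because opposite faces are translates of each other. These are the frequency sets that arise from tensor product elements, in agreement with \cite{Can94}\cite{PazKolDoh23}.
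\end{remark}

\section{Polynomial differential forms of high degree\label{sec:poly}}

\subsection{Definitions}

We fix an $n$-simplex $T$ of diameter $D$, a form degree $k$, an integer $N\geq1$ and a constant $\kappa\geq1$. We also fix a non-zero polynomial $\beta$. The main case is $\beta=1$; other choices serve to impose boundary conditions. Put $s=N+n$.

For each $r$ we consider a space $V$ such that:
\begin{equation}\label{eq:V}
\poly_{r-1}\alt^k(T)\subseteq V\subseteq\poly_r\alt^k(T).
\end{equation}
This covers the full and the trimmed spaces.

\begin{definition}\label{def:stable}
A low order quadratic form $Q$ of type $(N,N/r)$ is \emph{stable} on $V$ if, for all $u\in V$:
\begin{equation}\label{eq:stable}
\kappa^{-1}r^{-2m}\|\nabla^m(\beta u)\|_T^2\leq Q(u)\leq\kappa\big(\|u\|_T^2+r^{-2}\|\nabla u\|_T^2\big).
\end{equation}
Here either $m=0$, or $k=0$ and $m=1$.
\end{definition}

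This is weaker than equivalence with $\|u\|_T^2$ or with $r^{-2}\|\nabla u\|_T^2$.

It is convenient to work on the dilated simplex $T_r=rT$. We transport the coefficients of forms by $x=y/r$, multiply $Q$ by $r^n$ and put $\beta_r(y)=\beta(y/r)$. Then $Q$ has type $(N,N)$ on $T_r$, and (\ref{eq:stable}) becomes:
\begin{equation}\label{eq:scaled}
\kappa^{-1}\|\nabla^m(\beta_ru)\|_{T_r}^2\leq Q(u)\leq\kappa\|u\|_{1,T_r}^2,\qquad u\in V.
\end{equation}
In the rest of this section $r$ is large, and constants are independent of $r$, $V$ and $Q$.

We use two families of smooth cut-off functions, indexed by $z\in\bbZ^n$ and obtained by translation. The $\theta_z$ form a partition of unity, with $\theta_z$ supported in $B(z,n)$. With $R=N+n$, the function $\chi_z$ equals $1$ on $B(z,R)$ and is supported in $B(z,2R)$. We denote by $M_z$ the finite set of monomial $k$-forms $(y-z)^\gamma\rmd y_I$ with $|\gamma|<N$.

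\subsection{From polynomials to smooth forms}

The upper bound in (\ref{eq:scaled}) concerns only polynomials. We first extend it to all smooth forms. When $k\geq1$, we attach to each functional $\mu$ a point $z(\mu)\in\bbZ^n$ within distance $n$ of its stencil. The stencil is then contained in $B(z(\mu),R)$.

\begin{proposition}\label{prop:upper}
Suppose that (\ref{eq:scaled}) holds. Then, for all $w\in\rmH^s(T_r)$:
\begin{equation}\label{eq:upper}
Q(w)\leq C\|w\|_{s,T_r}^2.
\end{equation}
If $k\geq1$ we also have, for all $z\in\bbZ^n$ and all $w$ locally in $\rmH^s(\bbR^n)$:
\begin{equation}\label{eq:local}
\sum_{\mu\,:\,z(\mu)=z}|\mu(w)|^2\leq C\|\chi_zw\|_s^2.
\end{equation}
\end{proposition}

\begin{proof}
Dilating Stein's extension operator for $T$ \cite{Ste70} gives extension operators $\rmH^s(T_r)\to\rmH^s(\bbR^n)$ that are bounded uniformly in $r\geq1$. So it is enough to prove (\ref{eq:upper}) with $\|w\|_s$ on the right. Only lattice points $z$ within distance $n$ of $T_r$ will matter.

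(i) \emph{Polynomial peaks.} The function:
\[
p_j(t)=\frac{\sin((2j+1)\arcsin t)}{(2j+1)t}
\]
is a polynomial of degree $2j$, with $p_j(0)=1$. On $[-1,1]$ it is bounded by $1$ and by $1/((2j+1)|t|)$. By Bernstein's inequality, $|p_j^{(l)}|\leq C_lj^l$ on $[-1/2,1/2]$. For a small $\tau>0$, to be fixed independently of $r$, put $j=\lfloor\tau r\rfloor$ and:
\begin{equation}
\varphi_z(y)=\prod_{i=1}^np_j\Big(\frac{y_i-z_i}{4Dr}\Big)^{N+1}.
\end{equation}
On $T_r\cup B(z,2R)$ the arguments of $p_j$ are in $[-1/2,1/2]$. For $\tau$ small enough, $\varphi_z$ has degree at most $r/2$, and:
\begin{equation}\label{eq:flat}
\|\varphi_z-1\|_{\rmC^s(B(z,2R))}\leq C\tau\leq1/2.
\end{equation}
On $T_r$ we have $|\varphi_z|+|\nabla\varphi_z|\leq C_\tau\prod_i(1+|y_i-z_i|)^{-N}$. For $p\in M_z$, the form $\varphi_zp$ therefore belongs to $V$ and is bounded in $\rmH^1(T_r)$. By (\ref{eq:scaled}):
\begin{equation}\label{eq:peak}
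\sum_{p\in M_z}\sum_\mu|\mu(\varphi_zp)|^2\leq C_\tau.
\end{equation}

(ii) \emph{The case $k\geq1$.} Let $z=z(\mu)$ and $a(\mu)=\max_{p\in M_z}|\mu(p)|$. Lemma \ref{lem:kergin} gives:
\begin{equation}\label{eq:amu}
|\mu(w)|\leq Ca(\mu)\|\chi_zw\|_s.
\end{equation}
Apply this to $w=(1-\varphi_z)p$, with $p\in M_z$, and use (\ref{eq:flat}):
\[
a(\mu)\leq\max_{p\in M_z}|\mu(\varphi_zp)|+C\tau a(\mu).
\]
Fix $\tau$ so that the last term can be absorbed. By (\ref{eq:peak}), the sum of $a(\mu)^2$ over the $\mu$ with $z(\mu)=z$ is then bounded. Now (\ref{eq:amu}) gives (\ref{eq:local}), and (\ref{eq:upper}) follows by summing over $z$.

(iii) \emph{The case $k=0$.} Fix $\mu$ and $z$. Call a point $y_l$ of the stencil far if $|y_l-z|>2n$, and near otherwise. Put:
\[
b(y)=\prod_{y_l\text{ far}}\Big(1-\frac{(y-z)\cdot(y_l-z)}{|y_l-z|^2}\Big).
\]
This polynomial in $y-z$ has bounded coefficients, vanishes at the far points, and is at least $2^{-N}$ on $B(z,n)$. Extend $\theta_zw/(b\varphi_z)$ by zero outside that ball, and let $p_0$ be its interpolant at the near points, given by Lemma \ref{lem:kergin} (take $p_0=0$ if there are none). Then $\varphi_zbp_0$ agrees with $\theta_zw$ on the whole stencil. The polynomial $bp_0$ has degree less than $N$ and coefficients bounded by $C\|\theta_zw\|_s$. Hence:
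\[
|\mu(\theta_zw)|^2\leq C\|\theta_zw\|_s^2\sum_{p\in M_z}|\mu(\varphi_zp)|^2.
\]
For a given $\mu$, the left hand side is non-zero for a bounded number of $z$. With (\ref{eq:peak}) we conclude that:
\[
Q(w)\leq C\sum_z\sum_\mu|\mu(\theta_zw)|^2\leq C\sum_z\|\theta_zw\|_s^2\leq C\|w\|_s^2.\qedhere
\]
\end{proof}

\paragraph{An enlarged quadratic form.}
For stiffness matrices, $Q(g)$ can be small without $Q(hg)$ being small for a smooth function $h$. To remedy this we define, for $k=0$:
\begin{equation}
Q'(w)=Q(w)+\sum_z\sum_{p\in M_z}Q(p\,\theta_zw).
\end{equation}
For $k\geq1$ we put $Q'=Q$. In both cases $Q'$ has rank at most $\dof Q$, and by Proposition \ref{prop:upper}:
\begin{equation}\label{eq:qprime}
Q(w)\leq Q'(w)\leq C\|w\|_s^2.
\end{equation}

\begin{lemma}\label{lem:mult}
Let $h\in\rmC^\infty_c(\bbR^n)$ be scalar and let $g$ be a smooth $k$-form on $\bbR^n$. If $k=0$ then $Q(hg)\leq C_hQ'(g)$, with a constant unchanged by lattice translations of $h$. If $k\geq1$ then:
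\begin{equation}
Q(hg)^{1/2}\leq\|h\|_{\rmC^0}Q(g)^{1/2}+C\|\nabla h\|_{\rmC^s}\|g\|_{s,U},
\end{equation}
where $U$ is the $3R$-neighborhood of the support of $h$.
\end{lemma}
\begin{proof}
For $k=0$ write $hg=\sum_zh\theta_zg$, where the number of non-zero terms depends only on $h$. By Lemma \ref{lem:kergin} we may replace $h$, in $\mu(h\theta_zg)$, by a combination of the monomials in $M_z$ with coefficients bounded by $C\|h\|_s$. Square and sum over $\mu$.

For $k\geq1$, only those $\mu$ whose stencil has a convex hull meeting the support of $h$ contribute. For these write, with $z=z(\mu)$:
\[
\mu(hg)=h(z)\mu(g)+\mu((h-h(z))g),
\]
and apply (\ref{eq:local}) to the last term.
\end{proof}

\subsection{The limit of high degree}

Let $x_0,\ldots,x_n$ be the vertices of $T$ and $\lambda_0,\ldots,\lambda_n$ its barycentric coordinates. The matrix:
\begin{equation}
A(x)=\sum_{i<j}\lambda_i(x)\lambda_j(x)(x_j-x_i)(x_j-x_i)^\top
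\end{equation}
is positive definite in the interior of $T$. We use the following classical facts \cite{DunXu14}. The operator $-\diver(A\nabla\,\cdot)$ is symmetric on $\rmC^\infty(T)$ for the $\rmL^2$ product. On the polynomials of degree $l$ that are orthogonal to all those of lower degree, it is multiplication by $l(l+n)$.

Let $z_r$ be points such that $z_r/r$ converges to an interior point $x_*$ of $T$. We move the origin to $z_r$, so that from now on $T_r=rT-z_r$. These sets exhaust $\bbR^n$. On $T_r$, the operator:
\begin{equation}
\calL_r=-\diver\big(A((y+z_r)/r)\nabla\,\cdot\big)
\end{equation}
has the eigenvalues $l(l+n)/r^2$. Its coefficients converge in $\rmC^\infty_{\mathrm{loc}}$ to those of $\calL=-\diver(A(x_*)\nabla\,\cdot)$. We define the ellipsoid:
\begin{equation}\label{eq:E}
E=\{\zeta\ :\ \zeta\cdot A(x_*)\zeta\leq1\}.
\end{equation}
For some $c>0$, $\calL_r$ is uniformly elliptic on $B(0,2cr)\subset T_r$, with uniformly bounded derivatives of the coefficients. Summing interior regularity estimates over unit balls gives, for each $l$:
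\begin{equation}\label{eq:elliptic}
\|g\|_{2l,B(0,cr)}\leq C_l\sum_{i\leq l}\|\calL_r^ig\|_{T_r}.
\end{equation}
The next two lemmas identify $\PW(E)$ as the limit of the polynomial spaces. They are applied to forms componentwise.

\begin{lemma}\label{lem:outer}
Let $g_r$ be polynomials of degree at most $r+O(1)$, with $\|g_r\|_{T_r}\leq1$. A subsequence converges in $\rmC^\infty_{\mathrm{loc}}$ to some $f\in\PW(E)$ with $\|f\|\leq1$.
\end{lemma}
\begin{proof}
For each $l$ we have $\|\calL_r^lg_r\|_{T_r}\leq1+o(1)$. By (\ref{eq:elliptic}) a subsequence converges in $\rmC^\infty_{\mathrm{loc}}$. By Fatou's lemma the limit satisfies $\|\calL^lf\|\leq1$ for all $l\geq0$. By Plancherel's theorem this forces $\hat f$ to vanish outside $E$.
\end{proof}

\begin{lemma}\label{lem:inner}
For each $f\in\PW(E)$ there are polynomials $u_r$ of degree at most $r-1$ with $\|u_r-f\|_{s,T_r}\to0$.
\end{lemma}
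\begin{proof}
It suffices to obtain $\limsup\|u_r-f\|_{s,T_r}\leq C\delta$ for any given $\delta>0$. By density we may assume that $\zeta\cdot A(x_*)\zeta\leq\rho^4$ on the support of $\hat f$, with $0<\rho<1$. Then $\rho^{-2j}\|\calL^jf\|\leq\rho^{2j}\|f\|$. So we can choose first $j\geq s$, and then $w\in\rmC^\infty_c$, with:
\[
\|w-f\|_s\leq\delta,\qquad\rho^{-2j}\|\calL^jw\|\leq\delta.
\]
Let $v_r$ be the $\rmL^2(T_r)$ projection of $w$ on the polynomials of degree at most $\lceil\rho r\rceil$. The expansion of $w-v_r$ involves only eigenvalues larger than $\rho^2$. Hence, for $i\leq s$:
\[
\|\calL_r^i(w-v_r)\|_{T_r}\leq\rho^{-2j}\|\calL_r^jw\|\leq\delta+o(1).
\]
By (\ref{eq:elliptic}), $\limsup\|w-v_r\|_{s,B(0,cr)}\leq C\delta$.

It remains to control the rest of $T_r$. Put $u_r=\psi_rv_r$, where:
\[
\psi_r(y)=\Big(1-\frac{|y|^2}{(2Dr)^2}\Big)^{\lfloor(1-\rho)r/4\rfloor}.
\]
For large $r$ the degree of $u_r$ is at most $r-1$. On $T_r$ we have $|\partial^\gamma\psi_r|\leq C_\gamma\psi_r\leq C_\gamma$, and $\psi_r\to1$ in $\rmC^\infty_{\mathrm{loc}}$. Therefore $\limsup\|w-u_r\|_{s,B(0,cr)}\leq C\delta$. Outside $B(0,cr)$, $w$ vanishes and $\psi_r$ is exponentially small in $r$. By Markov's inequality $\|v_r\|_{s,T_r}$ grows at most like a power of $r$. So this region contributes $o(1)$.
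\end{proof}

\subsection{Necessity of overdetermination}

\begin{theorem}\label{theo:main}
Let $n\geq2$, and fix $T$, $k$, $N$, $\kappa$ and $\beta$. There exist $\varepsilon>0$ and $r_0$ with the following property. If $r\geq r_0$, if $V$ satisfies (\ref{eq:V}), and if $Q$ is a low order quadratic form of type $(N,N/r)$ which is stable on $V$, then:
\begin{equation}
\dof Q\geq(1+\varepsilon)\dim V.
\end{equation}
\end{theorem}

\begin{proof}
Suppose not. Along a sequence $r\to\infty$ there are then stable forms $Q_r$ on spaces $V_r$, all with the same $m$, such that:
\begin{equation}
\dof Q_r\leq\dim V_r+o(r^n).
\end{equation}
We work in the dilated variables and pass to subsequences freely. We shall construct a seminorm contradicting Proposition \ref{prop:obstruction}, with $s+1$ in place of $s$.

(i) \emph{Choice of a center.} Divide the smooth forms by the null space of $Q_r'$. This gives a Hilbert space of dimension at most $\dof Q_r$. By (\ref{eq:scaled}), the null space meets $V_r$ in dimension at most one. So the image of $V_r$ has codimension $c_r=o(r^n)$.

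Let $K$ be a closed ball in the interior of $T$ on which $\beta$ does not vanish. The set $Z_r=\bbZ^n\cap rK$ has cardinality comparable to $r^n$. Let $(w_l)_{l\geq1}$ be a sequence in $\rmC^\infty_c$ which is dense in $\rmH^{s+1}$. The lattice translates of $w_l$ have bounded overlap. By (\ref{eq:qprime}) they satisfy the hypothesis of Lemma \ref{lem:count}, with a constant $B_l$ independent of $r$. With distances measured by $Q_r'$, we get:
\[
\sum_{z\in Z_r}\sum_l2^{-l}B_l^{-1}\dist(w_l(\cdot-z),V_r)^2\leq c_r.
\]
Hence we can choose $z_r\in Z_r$ for which the inner sum tends to $0$. We may assume that $z_r/r\to x_*\in K$. Move the origin to $z_r$, and let $E$ be the ellipsoid (\ref{eq:E}). Then $\beta_r\to\beta(x_*)\neq0$ in $\rmC^\infty_{\mathrm{loc}}$.

For $w=w_l$, let $u_r\in V_r$ represent the orthogonal projection of $w$. By our choice of $z_r$, and by (\ref{eq:scaled}) and (\ref{eq:qprime}):
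\begin{equation}\label{eq:ur}
Q_r'(w-u_r)\to0,\qquad\|\nabla^m(\beta_ru_r)\|_{T_r}\leq C\|w\|_s,
\end{equation}
where $C$ does not depend on $l$.

(ii) \emph{The seminorm, and conditions (a) and (b).} By (\ref{eq:upper}) the seminorms $Q_r^{1/2}$ are equicontinuous on the separable space $\rmH^s$. We may assume that they converge pointwise to a seminorm $q$, and $q(w)\leq C\|w\|_s$. This gives (a). Moreover:
\begin{equation}\label{eq:conv}
g_r\to g\text{ in }\rmH^s\quad\Longrightarrow\quad Q_r(g_r)^{1/2}\to q(g).
\end{equation}
Given $f\in\PW(E)$, insert the polynomials of Lemma \ref{lem:inner} in the lower bound of (\ref{eq:scaled}). By (\ref{eq:upper}) and dominated convergence we obtain in the limit:
\[
|\beta(x_*)|^2\|\nabla^mf\|^2\leq\kappa\,q(f)^2.
\]
Since $\|\nabla f\|\leq C\|f\|$ on $\PW(E)$, this gives (b) for both values of $m$.

(iii) \emph{Condition (c) for $m=0$.} Let $w=w_l$, with $u_r$ as in (\ref{eq:ur}). By Lemma \ref{lem:outer} applied to $\beta_ru_r$, a subsequence of $u_r$ converges in $\rmC^\infty_{\mathrm{loc}}$ to some $f\in\PW(E)$ with $\|f\|\leq C\|w\|_s$. Apply Lemma \ref{lem:mult} to $g=w-u_r$ and use (\ref{eq:conv}). For all $h\in\rmC^\infty_c$ we get:
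\begin{equation}\label{eq:h}
q(h(w-f))\leq C\|\nabla h\|_{\rmC^s}\|w-f\|_s.
\end{equation}
Take $h=e_\eta\chi_0(\cdot/L)$, with $|\eta|\leq1$, and let $L\to\infty$. Then $h(w-f)\to e_\eta(w-f)$ in $\rmH^s$, and $\|\nabla h\|_{\rmC^s}\leq C(|\eta|+1/L)$. This proves (\ref{eq:shift}).

(iv) \emph{Condition (c) for $m=1$.} Here $k=0$, and (\ref{eq:ur}) controls only gradients. We first choose $\psi\in\rmC^\infty_c$ such that:
\begin{equation}\label{eq:psi}
q(\psi(\cdot-y))\geq1\qquad\text{for all }y\in\bbR^n.
\end{equation}
To do so, use (b) to find an element of $\PW(E)$ all of whose translates have $q\geq2$, and approximate it in $\rmH^s$.

Let $t_r$ be the value of $\beta_ru_r$ at the origin. Lemma \ref{lem:outer} applies to $\nabla(\beta_ru_r)$. So along a subsequence $u_r=t_r/\beta_r+v_r$, where $v_r$ converges in $\rmC^\infty_{\mathrm{loc}}$. We have:
\[
|t_r|\,Q_r(\psi/\beta_r)^{1/2}\leq Q_r(\psi(w-v_r))^{1/2}+Q_r(\psi(w-u_r))^{1/2}.
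\]
The right hand side is bounded, by (\ref{eq:conv}) and Lemma \ref{lem:mult}. On the left, $Q_r(\psi/\beta_r)^{1/2}$ tends to $q(\psi)/|\beta(x_*)|>0$. Hence $t_r$ is bounded, and we may assume that $u_r\to f$ in $\rmC^\infty_{\mathrm{loc}}$. The components of $\nabla f$ are in $\PW(E)$, and $\|\nabla f\|\leq C\|w\|_s$.

Put $g=w-f$. By Lemma \ref{lem:mult} and (\ref{eq:conv}), $q(hg)=0$ for all $h\in\rmC^\infty_c$. Let $B(0,R')$ contain the support of $\psi$. By (\ref{eq:psi}) and the Sobolev embedding, for every $y$:
\[
|g(y)|\leq q\big(g(y)\psi(\cdot-y)\big)=q\big((g-g(y))\psi(\cdot-y)\big)\leq C\|\nabla g\|_{s,B(y,R')}.
\]
Squaring and integrating in $y$ gives $\|g\|\leq C\|\nabla g\|_s\leq C\|w\|_{s+1}$. Thus $f\in\PW(E)$ and $\|f\|\leq C\|w\|_{s+1}$. Now (\ref{eq:h}) holds with left hand side zero, and (\ref{eq:shift}) follows as in (iii).

So $q$ satisfies (a), (b) and (c) on $\rmH^{s+1}$, which is impossible.
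\end{proof}

\begin{remark}
The proof is by compactness. It provides no explicit value of $\varepsilon$, and no rate of growth for the condition numbers below.
\end{remark}

\section{Various consequences\label{sec:various}}

\subsection{Piecewise linear preconditioners}

For $\alpha_0,\alpha_1\geq0$, not both zero and possibly depending on $r$, put:
\begin{equation}
a(u)=\alpha_0\|u\|_T^2+\alpha_1\|\nabla u\|_T^2.
\end{equation}

\begin{corollary}\label{cor:femsem}
Let $T$ be a simplex of dimension $n\geq2$ and let $K\geq1$. There exist $\varepsilon>0$ and $r_0$, depending only on $T$ and $K$, with the following property. Let $r\geq r_0$, and let $I$ be the piecewise linear interpolator of any triangulation of $T$. Suppose that for some $\lambda>0$:
\begin{equation}\label{eq:equiv}
a(u)\leq\lambda\,a(Iu)\leq Ka(u)\qquad\text{for all }u\in\poly_r(T)\text{ with }u|_{\partial T}=0.
\end{equation}
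Then the triangulation has at least $(1+\varepsilon)\dim\poly_r(T)$ vertices.
\end{corollary}
\begin{proof}
Put $\beta=\lambda_0\cdots\lambda_n$ and $r'=r-n-1$. The polynomials in (\ref{eq:equiv}) are the $\beta v$ with $v\in V=\poly_{r'}(T)$. Scale $a$ so that $\alpha_0+\alpha_1r'^2=1$, and define $Q(v)=\lambda\,a(I(\beta v))$. This is a low order quadratic form with $k=0$ and $N=n+1$, and $\dof Q$ is at most the number of vertices.

The upper bound in (\ref{eq:stable}), for the degree $r'$, follows from (\ref{eq:equiv}) and the product rule. The lower bound holds with $m=0$ if $\alpha_0\geq1/2$, and with $m=1$ otherwise. In both bounds $\kappa$ depends only on $T$ and $K$. Now apply Theorem \ref{theo:main}, and note that $\dim\poly_{r'}(T)/\dim\poly_r(T)\to1$.
\end{proof}

In particular $C_r/c_r\to\infty$ in (\ref{eq:femsem}). Only polynomials vanishing on $\partial T$ were used. The obstruction therefore persists for assembled matrices, on any mesh containing a simplicial element and with any boundary conditions. The same proof applies to quadrilateral or hexahedral submeshes of $T$, and to weighted graph Laplacians on the nodes.

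\subsection{Cell integrals and mass lumping}

Call \emph{small cell} a union of oriented $k$-simplices in $T$ whose vertices form a set of at most $N$ points, of diameter at most $N/r$. For $k=0$ we take single points.

\begin{corollary}\label{cor:cells}
Let $V_r$ be $\poly^-_r\alt^k(T)$ or $\poly_r\alt^k(T)$. For each $r$ let $\Sigma_r$ be a family of at most $(1+o(1))\dim V_r$ small cells, with weights $\omega_\sigma\geq0$. Then the condition number on $V_r$ of the quadratic form:
\begin{equation}\label{eq:lumped}
u\mapsto\sum_{\sigma\in\Sigma_r}\omega_\sigma\Big|\int_\sigma u\Big|^2,
\end{equation}
relative to $\|u\|_T^2$, tends to infinity with $r$.
\end{corollary}
\begin{proof}
If the condition number were bounded along a subsequence, multiples of (\ref{eq:lumped}) would be stable, with $m=0$ and $\beta=1$. This contradicts Theorem \ref{theo:main}.
\end{proof}

For $k=0$, this says that no Lagrange basis of $\poly_r(T)$ has a uniformly well conditioned mass matrix, even after diagonal scaling. For $k\geq1$, the small simplices of \cite{ChrRap16} outnumber the dimension of $\poly^-_r\alt^k(T)$ by a factor tending to $(n+1)/(k+1)$. No unisolvent subfamily of them is uniformly stable, and moving the lattice points does not help as long as the simplices remain small.

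\begin{remark}
Let $Q$ be a low order quadratic form on $1$-forms, of type $(N,h)$ with $h$ arbitrary. Suppose that it is uniformly equivalent to $\|u\|_T^2+\|\rmd u\|_T^2$ on $\poly^-_r\alt^1(T)$. By Stokes' theorem, $v\mapsto r^{-2}Q(\rmd v)$ is a low order quadratic form on $0$-forms. It is stable on $\poly_r(T)$, with $m=1$. So the edges used by $Q$ have at least $(1+\varepsilon)\dim\poly_r(T)$ endpoints. This excludes a uniform equivalence for edge elements on any subdivision whose vertices are unisolvent for $\poly_r(T)$.
\end{remark}

\subsection{Sharpness}

The fraction $\varepsilon$ in Theorem \ref{theo:main} must depend on $\kappa$. To see this we use the theorem of Batson, Spielman and Srivastava \cite{BSS12}, in the following form. Let $\sum_i\mu_i(u)^2$ be a finite sum of squares of linear forms which is positive definite on a real space $V$, and let $t>1$. Then there are weights $\omega_i\geq0$, of which at most $\lceil t\dim V\rceil$ are non-zero, such that on $V$:
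\begin{equation}
\sum_i\mu_i(u)^2\leq\sum_i\omega_i\mu_i(u)^2\leq\Big(\frac{\sqrt t+1}{\sqrt t-1}\Big)^2\sum_i\mu_i(u)^2.
\end{equation}

\begin{proposition}\label{prop:sharp}
Let $\varepsilon>0$ and let $V_r$ be as in Corollary \ref{cor:cells}. For each $r$ there are at most $\lceil(1+\varepsilon)\dim V_r\rceil$ simplices of dimension $k$ and diameter at most $1/r$, and weights, for which the condition number of (\ref{eq:lumped}) is bounded in terms of $\varepsilon$ only.
\end{proposition}
\begin{proof}
Approximate $\|u\|_T^2$ by a Riemann sum at interior points. Then approximate each coefficient of $u$, at each of these points, by a normalized integral over a small $k$-simplex parallel to the corresponding coordinate plane. Since $V_r$ is finite dimensional, we obtain a sum of the form (\ref{eq:lumped}), with many terms, which is within a factor $2$ of $\|u\|_T^2$ on $V_r$. Apply the above theorem to it, with $t=1+\varepsilon$.
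\end{proof}

For the $\rmL^2$ norm, then, uniform stability can be achieved with any ratio of degrees of freedom to dimension larger than one, and cannot be achieved with ratio one.

\begin{thebibliography}{99}

\bibitem{AntMarOrt21} J.~Antezana, J.~Marzo and J.~Ortega-Cerd\`a. Necessary conditions for interpolation by multivariate polynomials. \emph{Comput. Methods Funct. Theory} 21, 2021.

\bibitem{BCHL06} R.~Balan, P.~G. Casazza, C.~Heil and Z.~Landau. Density, overcompleteness, and localization of frames. I. Theory. \emph{J. Fourier Anal. Appl.} 12, 2006.

\bibitem{BSS12} J.~Batson, D.~A. Spielman and N.~Srivastava. Twice-Ramanujan sparsifiers. \emph{SIAM J. Comput.} 41, 2012.

\bibitem{BerOrt18} R.~J. Berman and J.~Ortega-Cerd\`a. Sampling of real multivariate polynomials and pluripotential theory. \emph{Amer. J. Math.} 140, 2018.

\bibitem{Can94} C.~Canuto. Stabilization of spectral methods by finite element bubble functions. \emph{Comput. Methods Appl. Mech. Engrg.} 116, 1994.

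\bibitem{ChaWar18} N.~Chalmers and T.~Warburton. Low-order preconditioning of high-order triangular finite elements. \emph{SIAM J. Sci. Comput.} 40, 2018.

\bibitem{ChrRap16} S.~H. Christiansen and F.~Rapetti. On high order finite element spaces of differential forms. \emph{Math. Comp.} 85, 2016. arXiv:1306.4835.

\bibitem{DevMun85} M.~Deville and E.~Mund. Chebyshev pseudospectral solution of second-order elliptic equations with finite element preconditioning. \emph{J. Comput. Phys.} 60, 1985.

\bibitem{DunXu14} C.~F. Dunkl and Y.~Xu. \emph{Orthogonal Polynomials of Several Variables}. Second edition, Cambridge University Press, 2014.

\bibitem{Hak82} H.~Hakopian. Multivariate divided differences and multivariate interpolation of Lagrange and Hermite type. \emph{J. Approx. Theory} 34, 1982.

\bibitem{Ker80} P.~Kergin. A natural interpolation of $C^K$ functions. \emph{J. Approx. Theory} 29, 1980.

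\bibitem{KozNitOle23} G.~Kozma, S.~Nitzan and A.~Olevskii. A set with no Riesz basis of exponentials. \emph{Rev. Mat. Iberoam.} 39, 2023.

\bibitem{Mar07} J.~Marzo. Marcinkiewicz-Zygmund inequalities and interpolation by spherical harmonics. \emph{J. Funct. Anal.} 250, 2007.

\bibitem{Ors80} S.~A. Orszag. Spectral methods for problems in complex geometries. \emph{J. Comput. Phys.} 37, 1980.

\bibitem{ParRot95} S.~V. Parter and E.~E. Rothman. Preconditioning Legendre spectral collocation approximations to elliptic problems. \emph{SIAM J. Numer. Anal.} 32, 1995.

\bibitem{Paz26} W.~Pazner. The high-order finite element Duffy de Rham complex and low-order-refined preconditioning. arXiv:2604.00148, 2026.

\bibitem{PazKolDoh23} W.~Pazner, T.~Kolev and C.~R. Dohrmann. Low-order preconditioning for the high-order finite element de Rham complex. \emph{SIAM J. Sci. Comput.} 45, 2023.

\bibitem{RapBos09} F.~Rapetti and A.~Bossavit. Whitney forms of higher degree. \emph{SIAM J. Numer. Anal.} 47, 2009.

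\bibitem{Ste70} E.~M. Stein. \emph{Singular Integrals and Differentiability Properties of Functions}. Princeton University Press, 1970.

\bibitem{WarPavHes00} T.~Warburton, L.~F. Pavarino and J.~S. Hesthaven. A pseudo-spectral scheme for the incompressible Navier-Stokes equations using unstructured nodal elements. \emph{J. Comput. Phys.} 164, 2000.

\end{thebibliography}

\end{document}
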